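# Exact entanglement exponent of the $XY$ model in two and higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract**

The quantum renormalization group (QRG) predicts that the entanglement of the spin-1/2 $XY$ model on $N$ spins peaks at zero anisotropy, with a width $N^{-\theta}$. The reported exponents are $1.13$ to $1.48$ in two dimensions and $1.60$ in three. In this article the exponent is determined for the true ground state, without a block approximation. We prove that in every dimension $d\ge2$ the state of two neighboring spins changes over a window whose width lies between constant multiples of $(N\ln N)^{-2}$ and $N^{-2}$. The same holds for the concurrence between a spin and the rest of the lattice with one neighbor traced out. Hence $\theta=2$ for all $d\geq 2$. We also prove that the transition is of first order. For comparison, the QRG exponent is found in closed form, $\ln(2d^2+2d-1)/\ln(2d+1)$, and it reaches the exact value only as $d\to\infty$. The $1/d$ decrease of the pair concurrence at the critical point holds exactly within the QRG, and up to constants on the lattice.

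## I. INTRODUCTION

Ground-state entanglement connects quantum information theory with the physics of magnets. It changes sharply at a quantum phase transition (QPT), and the way this change sharpens with system size characterizes the transition [1, 2]. For the $XY$ chain this can be studied by exact solution. In higher dimensions approximate methods are normally used.

One such method is the QRG with Kadanoff blocks [3], applied to the $XY$ chain in Ref. [4]. For the square lattice, five-spin blocks gave entanglement exponents $\theta=1.14$ [5] and $\theta=1.13$ [6]. Usman, Ilyas and Khan [7] compared blocks of three, five and seven spins numerically. For $d=1,2,3$ they found peak concurrences $0.5$, $0.25$, $0.167$ and exponents $0.73$, $1.48$, $1.60$, and they described the QPT as second order. The error of the block truncation is not controlled in these studies.

Other work points to a different picture. Kennedy, Lieb and Shastry proved that the isotropic ground state has long-range order for all $d\ge2$ [8]. Mudry *et al.* [9] argued that the square-lattice transition is discontinuous, because the direction of this order jumps. In Anderson's tower-of-states picture [10], the direction is a rotor with level spacing of order $1/N$. An anisotropy $\gamma$ supplies a potential of order $\gamma N$, which suggests a crossover at $\gamma\sim N^{-2}$. The same scale appears for a symmetry-breaking field in Ref. [11].

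The rotor argument is heuristic. The variational results [12–14] show that the level spacing is at most of order $1/N$, but they do not exclude a much softer rotor. To exclude it one must bound the response of the $z$ magnetization from above. The usual tool, Gaussian domination [15], controls only the spin components that are coupled in the Hamiltonian, and the $XY$ model has no $z$ coupling.

Here we establish the scale $N^{-2}$ from both sides. We first solve the QRG near its critical point for every $d$, and then compare it with the exact ground state. The proofs use two new ingredients, given in the appendix. One is long-range order for pairs of neighboring spins. The other is a form of Gaussian domination for the product of an $x$ and a $y$ component at nearby imaginary times, from which the uncoupled $z$ component is recovered.

## II. QRG IMPLEMENTATION

Let $\Lambda$ be the periodic hypercubic lattice with even side $L\ge4$ and $N=L^d$ sites. With Pauli matrices $X,Y,Z$, the Hamiltonian is

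$$H(\gamma)=-\sum_{\langle ij\rangle}\big[(1+\gamma)X_iX_j+(1-\gamma)Y_iY_j\big]=-T-\gamma V, \tag{1}$$

$$T=2\sum_{\langle ij\rangle}(\sigma_i^+\sigma_j^-+\sigma_i^-\sigma_j^+),\qquad V=2\sum_{\langle ij\rangle}(\sigma_i^+\sigma_j^++\sigma_i^-\sigma_j^-).$$

Up to the energy unit, this is the antiferromagnet of Ref. [7] with one sublattice rotated by $\pi$ about $z$. The rotation does not affect entanglement.

A Kadanoff block consists of a central spin and its $2d$ neighbors, whose total spin we call $\mathbf S$. The block Hamiltonian is $-2(\sigma_0^+M+\sigma_0^-M^\dagger)$ with $M=S^-+\gamma S^+$. Its ground states have the form $(|{\uparrow}\rangle\chi_\uparrow+|{\downarrow}\rangle\chi_\downarrow)/\sqrt2$, where $\chi_\uparrow$ is a top eigenvector of $MM^\dagger$ and $\chi_\downarrow\propto M^\dagger\chi_\uparrow$.

At $\gamma=0$ the top eigenvalue is $\kappa=d(d+1)$. It is attained on the states $|m\rangle$ with $S=d$ and $m=0,-1$. These have opposite parity, so nondegenerate perturbation theory applies to each. For the ground state $\phi_1$ that starts from $m=0$, it gives

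$$\chi_\uparrow=|0\rangle+\gamma\sqrt{\kappa(\kappa-2)}\Big(\tfrac12|{-2}\rangle+\tfrac16|2\rangle\Big)+O(\gamma^2),$$

$$\chi_\downarrow=|1\rangle+\tfrac12\gamma\kappa|{-1}\rangle+O(\gamma)|3\rangle+O(\gamma^2).$$

The other ground state $\phi_2$ is the spin flip of $\phi_1$. Therefore

$$\mu=\langle\phi_2|S^-|\phi_1\rangle=\sqrt\kappa+O(\gamma^2),\qquad \mu'=\langle\phi_2|S^+|\phi_1\rangle=\gamma\sqrt\kappa(\kappa-1)+O(\gamma^2).$$

Projection onto this doublet sends $X$ and $Y$ of an outer spin to $(\mu+\mu')X/2d$ and $(\mu-\mu')Y/2d$. All interblock bonds join outer spins, so the renormalized anisotropy obeys

$$\frac{1+\gamma'}{1-\gamma'}=\frac{1+\gamma}{1-\gamma}\Big(\frac{\mu+\mu'}{\mu-\mu'}\Big)^2,\qquad \gamma'=(2d^2+2d-1)\gamma+O(\gamma^2). \tag{2}$$

The slopes $3$, $11$ and $23$ agree with the row $\gamma=-0.01$ of the table in Ref. [7].

After $n$ iterations a block represents $N=(2d+1)^{n+1}$ spins, and every block observable is a fixed function of the iterated anisotropy. By Eq. (2), the initial anisotropy that reaches a fixed small value in $n$ steps is asymptotically proportional to $(2d^2+2d-1)^{-n}$. The peak width thus has the exponent

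$$\theta_{\rm QRG}=\frac{\ln(2d^2+2d-1)}{\ln(2d+1)}<2. \tag{3}$$

At $\gamma=0$ the outer spins of $\phi_1$ are in an equal mixture of the Dicke states $m=0,1$. For any two of them,

$$\big(\rho_{\uparrow\uparrow,\uparrow\uparrow},\ \rho_{\downarrow\downarrow,\downarrow\downarrow},\ \rho_{\uparrow\downarrow,\downarrow\uparrow}\big)=\frac{\big(d^2,\ (d-1)^2,\ d^2-\frac12\big)}{2d(2d-1)}.$$

Wootters' formula [16] then gives

$$C_{\rm QRG}(0)=2\,\frac{d^2-\frac12-d(d-1)}{2d(2d-1)}=\frac1{2d}. \tag{4}$$

This extends the three peak values of Ref. [7] to all dimensions.

## III. COMPARATIVE STUDY

We now turn to the exact ground state $\psi_\gamma$ of Eq. (1), with energy $E(\gamma)$ and $d\ge2$. We write $a\lesssim b$ if $a$ is at most $b$ times a positive constant depending only on $d$. A rotation by $\pi/2$ about $z$ reverses $\gamma$, so we may take $\gamma\ge0$.

For $0\le\gamma<1$ the ground state is unique, and two neighboring spins $i,j$ are in the state

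$$\rho(\gamma)=\tfrac14\big(1+c_xX_iX_j+c_yY_iY_j+c_zZ_iZ_j\big),\qquad c_x\ge c_y\ge0,\quad c_x\ge|c_z|. \tag{5}$$

These facts are proved in Appendix A. We set $s=c_x+c_y$ and $D=c_x-c_y=-E'(\gamma)/dN$.

The dimension dependence in Eq. (4) has the right order. The Wootters concurrence of neighboring spins on the lattice satisfies

$$\frac1{8d}\le C_{ij}(0)\le\frac1{2d}. \tag{6}$$

To see this, apply $\exp(-\frac{i\alpha}2\sum_{\langle ij\rangle}Y_iZ_j)$, with $i$ on the even sublattice, to the state polarized along $x$. Trial states of this kind were used in Ref. [17]. With $\sin\alpha=1/4d$, the variational principle gives

$$s(0)\ge\cos^{4d-2}\alpha+\sin\alpha\cos^{2d-1}\alpha\ge1+\frac1{8d}.$$

Positivity of $\rho$ gives $-c_z\ge s-1$. Hence at $\gamma=0$ we have $C_{ij}=(s-c_z-1)/2\ge s-1$, which is the lower bound. The upper bound is Anderson's star argument [18]. The largest eigenvalue of $\sum_{j=1}^{2d}(X_0X_j+Y_0Y_j-Z_0Z_j)$ is $2d+2$, so $s-c_z\le1+1/d$. The standard monogamy inequality alone would give only $1/\sqrt{2d}$ [19].

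To follow the transition, we trace out the neighbor $j$ and consider the concurrence $C_{\rm r}$ between spin $i$ and all the remaining spins. It is the minimum of the average of $2\sqrt{\det\rho_i}$ over pure-state decompositions. In a three-spin block, this construction gives the concurrence of the two end spins used in Ref. [4].

As in the argument of Koashi and Winter [20], every such decomposition arises from a rank-one measurement on $j$. An outcome along the unit vector $\mathbf n$ leaves spin $i$ with Bloch vector $(c_xn_x,c_yn_y,c_zn_z)$. Its length is at most $c_x$, with equality for a measurement along $x$. Thus

$$C_{\rm r}(\gamma)=\sqrt{1-c_x(\gamma)^2}. \tag{7}$$

Our main result is the following.

*For every $d\ge2$ there is an $L_0$ such that, for all even $L\ge L_0$ and $0<|\gamma|\le\frac12$, each of the three quantities*

$$\Delta=|D(\gamma)|,\qquad \Delta=C_{\rm r}(0)-C_{\rm r}(\gamma),\qquad \Delta=\|\rho(\gamma)-\rho(0)\|_1$$

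*satisfies*

$$\boxed{\ \min\{1,N^2|\gamma|\}\ \lesssim\ \Delta\ \lesssim\ \big(N^2|\gamma|\ln^2|\gamma|\big)^{1/3}.\ } \tag{8}$$

Appendix A shows that the three quantities are comparable. Appendices B and C prove the lower and upper bounds for $D$.

Define the peak width $\gamma_\eta$ as the smallest positive anisotropy at which $C_{\rm r}$ has dropped by a fixed, sufficiently small amount $\eta>0$. The lower bound gives $\gamma_\eta\le N^{-2}$. The upper bound gives $\eta^3\lesssim N^2\gamma_\eta\ln^2\gamma_\eta$. For large $L$ there is therefore a constant $c_\eta>0$, independent of $L$, with

$$\frac{c_\eta}{N^2\ln^2N}\le\gamma_\eta\le\frac1{N^2},\qquad \theta=-\lim_{L\to\infty}\frac{\ln\gamma_\eta}{\ln N}=2. \tag{9}$$

By the mean value theorem, $\max_\gamma|dC_{\rm r}/d\gamma|\gtrsim N^2$. By the trace-norm bound, no continuous function of the two-spin state changes by a finite amount in a window much narrower than $(N\ln N)^{-2}$. Table I compares the exponents.

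**TABLE I.** Entanglement exponent of the spin-1/2 $XY$ model.

| $d$ | Numerical QRG [7] | QRG, Eq. (3) | Exact ground state, Eq. (9) |
|---|---|---|---|
| 2 | 1.48 | $\ln11/\ln5\approx1.49$ | 2 |
| 3 | 1.60 | $\ln23/\ln7\approx1.61$ | 2 |
| $\ge4$ | not studied | below 2, tends to 2 as $d\to\infty$ | 2 |

The numerical values of Ref. [7] are close to Eq. (3) for $d=2,3$. Their difference from 2 comes from the block truncation and cannot be removed by further iterations. For $d=1$, Eq. (3) gives $1$ in place of the fitted $0.73$.

Equation (8) also fixes the order of the QPT. Integrating the lower bound for $D$ and letting $L\to\infty$, we find that the energy per site obeys

$$e(0)-e(\gamma)\gtrsim|\gamma|. \tag{10}$$

Since $e$ is even, it has a kink at $\gamma=0$, and the transition is of first order for every $d\ge2$.

## IV. CONCLUSIONS

The entanglement exponent of the spin-1/2 $XY$ model, defined by the width of the peak, equals 2 in every dimension $d\ge2$, and the transition is of first order. The QRG correctly predicts a peak that collapses onto the isotropic point and a pair concurrence of order $1/d$. The variation of its exponent among dimensions $d\geq2$ is an effect of the approximation.

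Two questions remain open. The bounds in Eq. (9) differ by a factor $\ln^2N$, which the rotor picture suggests can be removed. Also, we have not determined the singularity of the two-spin concurrence $C_{ij}$, which depends on $s$ and $c_z$ and need not share the peak of $C_{\rm r}$.

## V. APPENDIX

### A. The two-spin state

Choose a product basis in which $X$ is diagonal and $Y$ flips the spin with amplitude 1. For $|\gamma|<1$, $H$ has nonpositive off-diagonal entries and is irreducible in each eigenspace of $P_X=\prod_iX_i$. Since $N$ is even, $P_Y=\prod_iY_i$ permutes the basis of each eigenspace and so fixes both Perron–Frobenius vectors. Every ground state therefore has $P_Y=1$. With $X$ and $Y$ exchanged, the Perron–Frobenius theorem shows that this sector has a unique lowest state.

Uniqueness implies invariance under the lattice symmetries, $P_X$ and $P_Y$, which gives the form of Eq. (5). At $\gamma=0$ it also gives $c_x=c_y$. Rotations of the two sublattices can exchange $c_x$ and $c_y$, reverse $c_y$ at fixed $c_x$, or replace $c_x$ by $\pm c_z$ at fixed $c_y$. None of them can lower the energy. This proves the inequalities in Eq. (5).

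Let $0\le\gamma\le\frac12$. The variational principle for $H(0)$ and for $H(\gamma)$ gives $s(\gamma)\le s(0)\le s(\gamma)+\gamma D$. Consequently

$$\tfrac14D\le c_x(\gamma)-c_x(0)\le\tfrac12D,\qquad \tfrac12D\le c_y(0)-c_y(\gamma)\le D. \tag{11}$$

The block ground energy $-2\sqrt\kappa$ of Sec. II implies $s(0)\le\sqrt{1+1/d}$. Hence $\frac12\le c_x(0)\le1/\sqrt2$, and Eqs. (7) and (11) give

$$\tfrac18D\le C_{\rm r}(0)-C_{\rm r}(\gamma)\le2D.$$

To control $c_z$ we use the Ginibre doubling for the $XY$ model [21], together with an idea of Lebowitz [22]. Put $O_\pm=O\otimes1\pm1\otimes O$. In the Bell basis $\Phi^+,\Psi^+,-i\Phi^-,i\Psi^-$ of a doubled site, the matrices $X_+,X_-,Y_+,-Y_-$ have nonnegative entries.

Let $a=X_iX_j$ and $b=Y_iY_j$. The identity $(OO')_\pm=\frac12(O_+O'_\pm+O_-O'_\mp)$ shows that $a_+,a_-,b_+,-b_-$ have nonnegative entries. So do $1\pm b\otimes b=\frac12b_\pm^2$ and

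$$-H(\gamma)\otimes1-1\otimes H(0)=\sum_{\langle ij\rangle}\Big[(1+\tfrac\gamma2)a_++\tfrac\gamma2a_-+(1-\tfrac\gamma2)b_+-\tfrac\gamma2b_-\Big].$$

Thus $a_-(1\pm b\otimes b)$ has nonnegative expectation in the doubled Gibbs state, and hence in $\psi_\gamma\otimes\psi_0$. As $ab=-Z_iZ_j$, this reads

$$|c_z(\gamma)c_y(0)-c_y(\gamma)c_z(0)|\le c_x(\gamma)-c_x(0).$$

Using $c_y(0)\ge\max\{\frac12,|c_z(0)|\}$ and Eq. (11), we obtain $|c_z(\gamma)-c_z(0)|\le2D$. Therefore

$$\tfrac12D\le\|\rho(\gamma)-\rho(0)\|_1\le4D.$$

### B. The lower bound

Write $\Omega=\psi_0$ and $Z_S=\sum_{x\in S}Z_x$. By uniqueness, $Z_\Lambda\Omega=0$, and $\Omega$ can be taken nonnegative in the $Z$ basis.

We use the following result of Ref. [8]. For $d\ge2$ there is an $m_0>0$ such that, for all large even $L$, the function $g(p)=N^{-1}\|\sum_xe^{ip\cdot x}\sigma_x^+\Omega\|^2$ on lattice momenta $p\in(-\pi,\pi]^d$ satisfies

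$$g(0)\ge m_0^2N,\qquad g(p)\lesssim1/|p|\quad(p\ne0). \tag{12}$$

We deduce from it that neighboring pairs are also ordered:

$$\|V\Omega\|\gtrsim N. \tag{13}$$

*Pairs at bounded distance.* Let $B$ be a cube of side $\ell$. Put $A_B=\ell^{-d}\sum_{x\in B}\sigma_x^+$ and $A=N^{-1}\sum_x\sigma_x^+$. Then

$$\|(A_B-A)\Omega\|^2=\frac1N\sum_{p\ne0}|\varphi(p)|^2g(p),\qquad \varphi(p)=\ell^{-d}\sum_{x\in B}e^{ip\cdot x}.$$

Here $|\varphi|\le1$ and $N^{-1}\sum_p|\varphi|^2=\ell^{-d}$. Splitting the sum at $|p|=1/\ell$ and using Eq. (12) shows that it is $\lesssim\ell^{1-d}$. Since $A$ and $A_B$ are commuting contractions, $\|(A_B^2-A^2)\Omega\|\lesssim\ell^{(1-d)/2}$. Also, $[A,A^\dagger]=Z_\Lambda/N^2$ gives

$$\|A^2\Omega\|^2\ge\|A^\dagger A\Omega\|^2-2N^{-2}\ge m_0^4-2N^{-2}.$$

Let $A'=N^{-1}\sum_{w\notin B}\sigma_w^+$, so that $\|A'-A\|\le\ell^d/N$. For $x,y\in B$ define

$$F(x,y)=\langle A'^2\Omega,\ \sigma_x^+\sigma_y^+\Omega\rangle.$$

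Fix $\ell$ large, depending only on $d$, and then take $L$ large. The estimates above show that the average of $F$ over $B\times B$ is at least $m_0^4/2$. Since $F(x,x)=0$, there is a pair $x\ne y$ with $F(x,y)\ge m_0^4/2$.

*Moving the two sites together.* Let $y'\in B\setminus\{x\}$ be a neighbor of $y$, and let $\Pi$ swap the spins $y$ and $y'$. Write $T=T'+T''$, where $T''$ contains the bonds touching $y$ or $y'$. Then $\|T''\|\le8d$. With $T\Omega=\lambda\Omega$ and $0<t\le1$, put $\Omega_t=e^{t(T'-\lambda)}\Omega$.

Every bond term of $T$ has nonnegative entries, and the term $T_{yy'}$ commutes with $T'$. We therefore have the entrywise inequalities

$$0\le\Omega_t\le\Omega,\qquad \Omega=e^{t(T-\lambda)}\Omega\ge e^{tT_{yy'}}\Omega_t\ge t\,\Pi\,\Omega_t.$$

The first of these and Jensen's inequality give

$$\|\Omega-\Omega_t\|^2\le1-\langle\Omega,\Omega_t\rangle\le1-e^{-t\langle\Omega,T''\Omega\rangle}\le8dt.$$

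The operator $(A'^\dagger)^2\sigma_x^+\sigma_y^+$ is a contraction with nonnegative entries, and its expectation in $\Pi\Omega$ is $F(x,y')$. Since $\Pi\Omega\ge t\Omega_t$,

$$F(x,y')\ge t^2\big(F(x,y)-2\sqrt{8dt}\big).$$

The choice $t=F(x,y)^2/128d$ gives $F(x,y')\gtrsim F(x,y)^5$.

After at most $d\ell$ such moves we reach a bond $\langle xy\rangle$ with $F(x,y)\gtrsim1$. Replacing $A'$ by $A$ only adds nonnegative terms, and the resulting amplitude is the same on every bond. Hence $\langle A^2\Omega,V\Omega\rangle\gtrsim N$, which proves Eq. (13).

*Energy gain.* Following Horsch and von der Linden [12], set $v=\|V\Omega\|$ and $\phi=V\Omega/v$. The double commutator $[V,[H(0),V]]$ is a sum of $O(N)$ bounded local terms, so

$$\delta=\langle\phi,(H(0)-E(0))\phi\rangle=\frac{\langle\Omega,[V,[H(0),V]]\Omega\rangle}{2v^2}\lesssim\frac1N.$$

The vector $\phi$ lies in the sectors $Z_\Lambda=\pm4$. It is thus orthogonal to $\Omega$, and $\langle\phi,V\phi\rangle=0$. Minimizing $H(\gamma)$ over the span of $\Omega$ and $\phi$ gives

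$$E(0)-E(\gamma)\ge\sqrt{\delta^2/4+\gamma^2v^2}-\frac\delta2\ge\frac{\gamma^2v^2}{\delta+\gamma v}.$$

On the other hand, using $\psi_\gamma$ as a trial state for $H(0)$ gives $E(0)-E(\gamma)\le\gamma dND(\gamma)$. Together these prove $D(\gamma)\gtrsim\min\{1,N^2\gamma\}$.

### C. The upper bound

Let $0\le\gamma\le\frac12$ and $K=H(\gamma)-E(\gamma)$. For a Hermitian operator $W$ define

$$Q_u(W)=\int_0^u\!\!\int_0^u\langle\psi_\gamma,We^{-|t-t'|K}W\psi_\gamma\rangle\,dt\,dt'.$$

The central estimate is

$$Q_u(Z_\Lambda)\lesssim N\,u\ln^2u\qquad(u\ge2), \tag{14}$$

uniformly in $L$ and $\gamma$. We prove it in four steps and then convert it into a bound on $D$.

*Step 1: reflection positivity.* We recast the reflection positivity of Ref. [15] in Fock space. Cut the torus into left and right halves by planes between sites, and let $\bar x$ be the mirror image of $x$. Let $\Theta$ be the antilinear multiplicative map with

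$$\Theta X_x=X_{\bar x},\qquad\Theta Y_x=Y_{\bar x},\qquad\Theta Z_x=-Z_{\bar x}.$$

For left operators, ${\rm Tr}(F\,\Theta G)={\rm tr}F\ \overline{{\rm tr}\,G}$, where tr is the trace over the left half. Moreover,

$$H=H_{\rm L}+\Theta H_{\rm L}-\sum_\alpha U_\alpha\,\Theta U_\alpha .$$

The $U_\alpha$ are the operators $\sqrt{1+\gamma}\,X_x$ and $\sqrt{1-\gamma}\,Y_x$ at the left ends of the cut bonds.

At inverse temperature $\beta$, let $\langle\mathcal T\cdots\rangle$ denote the Gibbs expectation with $F(t)=e^{tH}Fe^{-tH}$ and later times ordered to the left. A *history* $\mathsf F$ is a formal product of left operators labeled by times in $[0,\beta]$, or an integral of such products against a bounded kernel. Define

$$\widehat{\mathsf F}_n(\alpha_1,t_1;\dots;\alpha_n,t_n)=\frac{{\rm tr}\big[e^{-\beta H_{\rm L}}\,\mathcal T\,\mathsf F\,U_{\alpha_1}(t_1)\cdots U_{\alpha_n}(t_n)\big]}{\sqrt{n!\,{\rm Tr}\,e^{-\beta H}}},$$

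where the evolution in the numerator is generated by $H_{\rm L}$. These symmetric functions form a vector $\widehat{\mathsf F}$ in a bosonic Fock space. At fixed $L$ and $\beta$ their norms are $O({\rm const}^n/\sqrt{n!})$, so smeared creation and annihilation operators can be applied to them freely.

The Dyson expansion in the cut bonds factorizes term by term. Together with the definition of the annihilation operators $a_\alpha(t)$, it gives

$$\langle\mathcal T\,\mathsf F\,\Theta\mathsf G\rangle=\langle\widehat{\mathsf G},\widehat{\mathsf F}\rangle,\qquad a_\alpha(t)\widehat{\mathsf F}=\widehat{U_\alpha(t)\mathsf F}. \tag{15}$$

In the inequalities derived from Eq. (15) we let $\beta\to\infty$ with $L$ and all time labels fixed. They then hold in $\psi_\gamma$. In that state a time-ordered product of Pauli matrices has expectation of modulus at most 1, because $e^{-tK}$ is a contraction for $t\ge0$.

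*Step 2: reduction to one bond.* Fix a lattice direction and a set $S$ of transverse positions. Let

$$\mathsf Z_n=\int_0^uZ_{\{n\}\times S}(t)\,dt,\qquad q(n)=\langle\mathcal T\,\mathsf Z_0\mathsf Z_n\rangle=q(L-n).$$

Use the reflection $n\mapsto1-n$. By Eq. (15), $\langle\mathcal T\,\mathsf F\,\Theta\mathsf F\rangle\ge0$. Taking $\mathsf F=\mathsf Z_1$ and $\mathsf F=\mathsf Z_n+\mathsf Z_{n+1}$ gives

$$q(1)\le0,\qquad q(2n-1)+2q(2n)+q(2n+1)\le0\quad(1\le n<L/2).$$

Summing the second inequality yields $\sum_{n=2}^{L-1}q(n)\le0$. Therefore

$$Q_u(Z_{\mathbb Z_L\times S})\le L\,[q(0)+q(1)]=\tfrac L2\,Q_u(Z_{\{0,1\}\times S})\le L\,Q_u(Z_{\{0\}\times S}).$$

Apply the last bound in $d-1$ directions and the middle one in the remaining direction. For a bond $\langle ij\rangle$ this gives

$$Q_u(Z_\Lambda)\le\tfrac N2\,Q_u(Z_i+Z_j). \tag{16}$$

*Step 3: Gaussian domination for a product.* Choose the cut through $\langle ij\rangle$, with $i$ on the left. Let $a_1,a_2$ be the annihilation operators belonging to $X_i,Y_i$. For a bounded, purely imaginary kernel $k$, put

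$$\mathsf O_x=\iint k(t,t')X_x(t)Y_x(t')\,dt\,dt',\qquad \mathsf b=\iint k(t,t')a_1(t)a_2(t')\,dt\,dt'.$$

Because $\Theta$ is antilinear, $\Theta\mathsf O_i=-\mathsf O_j$. With $\xi=\widehat1$, which is a unit vector, Eq. (15) gives

$$(1-\gamma^2)\langle\mathcal T(\mathsf O_i+\mathsf O_j)^2\rangle=2\,{\rm Re}\langle\mathsf b^\dagger\xi,\mathsf b\xi\rangle-2\|\mathsf b\xi\|^2\le\|\mathsf b^\dagger\xi\|^2-\|\mathsf b\xi\|^2=\langle\xi,[\mathsf b,\mathsf b^\dagger]\xi\rangle.$$

The commutator is the sum of the double contraction $\|k\|_2^2$ and two single contractions. The first single contraction involves

$$\langle\xi,a_1^\dagger(t_1)a_1(t_2)\xi\rangle=(1+\gamma)\langle\mathcal TX_i(t_2)X_j(t_1)\rangle,$$

and the second involves the analogous expression with $1-\gamma$ and $Y$. Bounding these correlations by 1 gives

$$\langle\mathcal T(\mathsf O_i+\mathsf O_j)^2\rangle\lesssim\|k\|_2^2+\int\!\Big(\int|k|\,dt\Big)^2dt'+\int\!\Big(\int|k|\,dt'\Big)^2dt. \tag{17}$$

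*Step 4: recovering the $z$ component.* Define

$$R_x(\zeta)=-\tfrac i2\big[X_x(\zeta/2)Y_x(-\zeta/2)-Y_x(\zeta/2)X_x(-\zeta/2)\big],\qquad R_x(0)=Z_x.$$

Each bond term of $H$ has norm at most 2. In a nested commutator starting from one site, at most $2dn$ bonds contribute at the $n$th stage. Hence $\|{\rm ad}_H^nX_x\|\le(8d)^nn!$, and likewise for $Y_x$. The $n$th Taylor coefficient of $R_x$ therefore has norm at most $(n+1)(4d)^n\le(8d)^n$. With $\tau=1/16d$, the Taylor polynomial of degree $r-1$ approximates $R_x$ on $[0,\tau]$ to within $2^{1-r}$.

In terms of the Legendre polynomials $P_l$, let

$$f(\zeta)=\frac1\tau\sum_{l=0}^{r-1}(2l+1)P_l(1-2\zeta/\tau),\qquad0\le\zeta\le\tau.$$

Integration against $f$ returns the value at 0 of every polynomial of degree below $r$. Also $\|f\|_2^2=r^2/\tau$, and so $\|f\|_1\le r$. With $W=Z_i+Z_j$, it follows that

$$\widetilde W=\int_0^\tau f(\zeta)[R_i(\zeta)+R_j(\zeta)]\,d\zeta\quad\text{satisfies}\quad\varepsilon=\|\widetilde W-W\|\le4r2^{-r}\le2. \tag{18}$$

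Now choose

$$k(t+\zeta/2,\ t-\zeta/2)=-\tfrac i2\,{\rm sgn}(\zeta)f(|\zeta|)\qquad(\tau\le t\le\tau+u,\ \ |\zeta|\le\tau),$$

and $k=0$ elsewhere. The right side of Eq. (17) is at most $\frac u2\|f\|_2^2+2(u+\tau)\|f\|_1^2\lesssim ur^2$.

The left side of Eq. (17) is a double integral over the central times $t,t'$ of its two factors. We compare its integrand with that of $Q_u(W)$.

- If $|t-t'|>\tau$, the two factors do not overlap in time. The integrand is then exactly $\langle\psi_\gamma,\widetilde We^{-|t-t'|K}\widetilde W\psi_\gamma\rangle$. It differs from the integrand of $Q_u(W)$ by at most $\varepsilon(4+\varepsilon)\le6\varepsilon$.
- The strip $|t-t'|\le\tau$ has area at most $2\tau u$. There the two integrands are bounded by $4r^2$ and $4$, respectively.

Thus $Q_u(W)\lesssim ur^2+u^2r2^{-r}$. Taking $r=\lceil\log_2u\rceil$ gives $Q_u(W)\lesssim u\ln^2u$. With Eq. (16), this proves Eq. (14).

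*The bound on $D$.* Let $\gamma>0$. We may assume $D=D(\gamma)>0$. Let $\nu$ be the spectral measure of $K$ in the vector $Z_\Lambda\psi_\gamma$, and put $w=8dN\gamma$. The commutators

$$[H,Z_\Lambda]=8\gamma\sum_{\langle ij\rangle}(\sigma_i^+\sigma_j^+-\sigma_i^-\sigma_j^-),\qquad[Z_\Lambda,[H,Z_\Lambda]]=16\gamma V$$

give

$$\int\omega\,d\nu=wD,\qquad\int\omega^2\,d\nu\le w^2.$$

Energies above $\omega_*=2w/D$ contribute at most $wD/2$ to the first integral. Hence

$$\tfrac12wD\le\omega_*\,\nu([0,\omega_*]). \tag{19}$$

For $\omega\ge0$, with the value at $\omega=0$ understood as a limit,

$$\int_0^u\!\!\int_0^ue^{-\omega|t-t'|}\,dt\,dt'=\frac{2(u\omega-1+e^{-u\omega})}{\omega^2}\ge\frac{2u^2}{2+u\omega}.$$

Take $u=1/\gamma\ge2$. Since $D\le1$, we have $u\omega_*\ge2$, and therefore $Q_u(Z_\Lambda)\ge(u/\omega_*)\,\nu([0,\omega_*])$. Combining this with Eqs. (14) and (19) gives

$$wD\lesssim\omega_*^2N\ln^2\gamma=\frac{4w^2}{D^2}N\ln^2\gamma.$$

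Thus $D^3\lesssim N^2\gamma\ln^2\gamma$, which completes the proof of Eq. (8).
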